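# A constant-depth neural network syndrome decoder for surface codes with the optimal error exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Fault-tolerant quantum computing with surface codes needs a classical decoder that stays fast and accurate as the code grows. Scalable neural decoders have so far either passed their residual syndrome to a global mop-up algorithm or added layers as the code distance $d$ increases, and their accuracy is known from simulation. Here we prove that a feed-forward ReLU network with a constant number of layers and almost linear size can perform the entire decoding task. On the planar surface code with independent bit flips, its failure probability is within a factor $e^{o(d)}$ of maximum-likelihood decoding at every rational error rate. It therefore suppresses logical errors exponentially whenever any decoder can, and with the same exponent. A second network handles patches of arbitrary shape, lattice surgery structures and faulty measurements. It corrects every error of weight below $d/2$ and fails with probability at most $(p/p_0)^{\lceil d/2\rceil}$ under local stochastic noise. Both networks compile to two-input gates with logarithmic worst-case depth, which is the optimal order. The results are asymptotic, and the weights are constructed rather than trained.

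## 1 Introduction

Large quantum algorithms will run on error-corrected qubits, and the surface code [1] is a leading way to build them. Its stabilizer measurements must be interpreted by a classical decoder before any operation that depends on a logical outcome can proceed. The decoder therefore limits both the logical error rate and the logical clock speed.

Artificial neural networks (ANNs) suit this task because each layer can be evaluated in parallel. Gicev, Hollenberg and Usman [2] trained a convolutional network of fixed depth that handles general boundaries and distances up to 1025, and reported a depolarizing threshold of about 13.8%. Their network leaves a residual syndrome for a global mop-up decoder, so the depth of the complete procedure is not constant. They named removal of this step, a higher threshold and faulty measurements as future work.

Meinerz *et al.* [3] and Chamberland *et al.* [4] likewise pair a local network with a global algorithm. Among end-to-end networks, Ni [5] uses a logarithmic number of renormalization stages, and Gu *et al.* [6] use a number of layers of order $d$. The accuracy of these decoders is established numerically.

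Proved guarantees come from other methods. Takada and Yamasaki [7] evaluated minimum weight perfect matching in polylogarithmic depth using determinants. Bazzi [8] obtained polylogarithmic depth for maximum-likelihood (ML) decoding of independent bit and phase flips. Mikami and Yamasaki [9] and Selub *et al.* [10] bounded average parallel decoding times at low noise.

The closest work is by Scavino Alfaro [11], who studied modular memories using strip decoders and votes. One decoder there combines local correction with a majority vote over parity estimates. At 0.1% local circuit noise it has linear gate count and optimal $O(\log d)$ delay after readout, with earlier processing complete. Its guaranteed error exponent is an unspecified small constant.

In this work we show that constant depth costs nothing in the error exponent (Theorem 1) or in the number of correctable errors (Theorem 2). We know of no earlier decoder with either guarantee that has constant neural depth and polynomial size, or logarithmic depth in two-input gates. The method is to cut the code into thin slabs, compute a soft decision for each slab from local data, and add these decisions.

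## 2 Results and Discussion

### 2.1 Surface Code Overview and Layout

We decode $X$ and $Z$ errors separately, each on a decoding graph with $N$ edges. Vertices are checks and edges are possible faults. An edge flips two checks, or one if it is a *dangling* edge with a free end. Edge sets are added modulo 2. The syndrome of an error $E$ is the set of checks that it meets an odd number of times. An edge set with empty syndrome is *undetectable*.

A logical observable is represented by an edge set $C_1$, and the decoder must predict the Pauli frame bit
$$b(E)=|E\cap C_1| \bmod 2 .$$
Changing the representative changes $b$ by a known parity of syndrome bits. A board with several observables uses one network for each.

For a set $V$ of checks, let $\delta V$ be the set of edges with exactly one end in $V$. A **slicing of order $d$** consists of disjoint edge sets $C_1,\dots,C_d$ and disjoint check sets $V_1,\dots,V_{d-1}$ such that
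$$\delta V_i=C_i\cup C_{i+1}. \tag{1}$$

The main example is the unrotated **square patch** of distance $d$. Its checks are the points $(x,y)$ with $1\le x\le d-1$ and $1\le y\le d$. Neighbouring checks are joined, and dangling edges extend to the lines $x=0$ and $x=d$. Here $V_i$ is column $i$, and $C_i$ consists of the horizontal edges between $x=i-1$ and $x=i$. Appendix B gives slicings for other boards.

Given $2\le\ell\le d$, divide $1,\dots,d$ into intervals $\{a+1,\dots,a+w\}$ with $\ell\le w<2\ell$. Each interval defines a **slab** of width $w$. Its checks are $V_{a+1}\cup\dots\cup V_{a+w-1}$, and its edges are all edges meeting these checks. By (1), an edge can meet distinct sets $V_i$ and $V_{i'}$ only if $|i-i'|=1$. Different slabs therefore share no edge.

The *class* of an error in the slab is $\beta(E)=|E\cap C_{a+1}|\bmod 2$. By (1), the class in slab $j$ satisfies
$$\beta_j=b+\pi_j \pmod 2, \tag{2}$$
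where $\pi_j$ is the parity of the syndrome on $V_1\cup\dots\cup V_a$. Each slab thus gives its own estimate of the same logical bit.

### 2.2 Decoder Construction

A *network* is a layered feed-forward ReLU network whose weights and biases are integers of magnitude at most polynomial in $N$. Its *size* is its number of connections. Fan-in is unrestricted, as in a dense or global pooling layer.

The decoder has three stages.

1. Local modules process windows containing $(\log N)^{O(1)}$ syndrome bits.
2. Their outputs are pooled into an integer score $\hat L_j$ for each slab. The score depends only on that slab's syndrome, and positive values favour class 0.
3. The output is 0 if $\sum_j(-1)^{\pi_j}\hat L_j>0$, and 1 otherwise.

Let $X_j=(-1)^{\beta_j}\hat L_j$ be the score in favour of the true class. By (2),
$$\text{the decoder can fail only if}\quad \sum_j X_j\le 0. \tag{3}$$

The last stage is soft-decision decoding of an outer repetition code, a familiar principle for concatenated codes [12, 13]. We use two scores. The *likelihood decoder* estimates the log-likelihood ratio of the two classes. The *weight decoder* estimates their difference in minimum weight, known as the complementary gap [13].

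### 2.3 Decoder Weights

The weights are obtained by compiling the local calculations. Call a function a **local task** if it has $(\log N)^{O(1)}$ input bits and is computed in a bounded number of steps, each of one of two kinds:

- a constant-depth threshold circuit;
- a batch of iterated products of integer matrices.

Each step must have size polynomial in the number of input bits.

**Lemma 1.** *Every local task has a network of constant depth and size $2^{O(\sqrt{\log N})}$. The parity or disjunction of $n\le N$ bits, and the sum of $n$ integers of polylogarithmic length, have networks of constant depth and size $n(\log N)^{O(1)}$.*

Appendix C proves this. It also explains why exact planar partition functions and exact minimum-weight decoding on a window are local tasks.

### 2.4 Decoder Performance

We consider accuracy, adaptability and latency in turn. The noise models are defined in Appendix A.

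Let $P_{\rm ML}(d)$ be the least failure probability of any decoder on the square patch under independent flips of rate $p$. The optimal error exponent is
$$\tau(p)=\limsup_{d\to\infty}\,-\frac1d\ln P_{\rm ML}(d).$$

**Theorem 1.** *For every rational $p\in(0,1/2)$, the distance-$d$ square patch has a decoding network of constant depth and size $N\,2^{O(\sqrt{\log N})}$ with*
$$P_{\rm fail}\le \exp\!\big[-\tau(p)\,d+O(d/\log d)\big].$$
*In particular, $P_{\rm fail}\le e^{o(d)}P_{\rm ML}(d)$, and the upper limit defining $\tau$ is a limit. The depth is an absolute constant. The other constants may depend on $p$.*

The proof is in Appendix D. It makes no assumption of weak noise or decay of correlations.

Under depolarizing noise of rate $p_{\rm dep}$, each decoding graph sees independent flips of rate $2p_{\rm dep}/3$. By a union bound, two copies of the network give exponential suppression whenever $\tau(2p_{\rm dep}/3)>0$. Positivity of $\tau$ is proved for $p<3.7\%$ [1], and numerical work places the bit-flip transition near 10.9% [14]. The latter corresponds to $p_{\rm dep}\approx16.4\%$, compared with 13.8% in Ref. [2]. The value 16.4% rests on those numerics and on exponential suppression persisting up to the transition. What we prove is equality with the optimal exponent on each decoding graph.

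We next allow general boards and correlated faults. Two edges are *adjacent* if they share a check. Distance and connectedness of edge sets refer to this adjacency.

**Theorem 2.** *Suppose that at most $\Delta r^3$ edges lie within distance $r$ of any edge, for every $r\ge1$. Suppose that the observable has a slicing of order $d\ge\log_2N$. There is a network of constant depth and size $N\,2^{O(\sqrt{\log N})}$ that is correct on every error of weight less than $d/2$. Under any local stochastic noise of rate $p$, it satisfies*
$$P_{\rm fail}\le (p/p_0)^{\lceil d/2\rceil},$$
*where $p_0>0$ depends only on $\Delta$. The network does not depend on the noise distribution.*

The proof is in Appendix E. Cubic growth permits the space-time graphs that arise from faulty measurements.

Finally, constant neural depth gives a latency bound in ordinary gates.

**Corollary.** *Both decoders have circuits of two-input gates with size $N^{1+o(1)}$ and depth $O(\log N)$. On the square patch with independent flips, every decoder with failure probability below $p$ needs depth at least $\log_2d$.*

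*Proof.* All activations are integers of $O(\log N)$ bits. Carry-save addition evaluates a neuron of fan-in $n$ in depth $O(\log N)$ with $n(\log N)^{O(1)}$ gates.

For the lower bound, flipping the left dangling edge in row $y$ changes $b$ and only the check $(1,y)$. A decoder that ignores this check fails with probability at least $p$. The output must therefore depend on at least $d$ inputs. ∎

This is the usual light-cone argument, also used in Ref. [11].

Some ability to count is also necessary. For odd $d$, place an error pattern $x\in\{0,1\}^d$ on one row. Given its syndrome bits $x_i+x_{i+1}$, a decoder that corrects all weights below $d/2$ returns $x_1+\operatorname{MAJ}(x)$. With Theorem 2, this shows that predicting the logical bit up to half the distance is complete for nonuniform $\mathsf{TC}^0$ under constant-depth oracle reductions.

## 3 Summary and Outlook

A neural network with a fixed number of layers and almost linear size can decode the surface code without a mop-up step. It attains the ML error exponent for independent flips on the square patch. On general boards with a slicing, including those with faulty measurements, it preserves the full distance.

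The results have three main limitations.

- Constant depth relies on windows of polylogarithmic size and on global pooling. It does not mean constant physical time on a chip with nearest-neighbour wiring.
- The constants are poor. The construction for Theorem 1 takes effect far beyond practical distances, and the proved $p_0$ is very small. We report no simulations and do not show that training finds these weights.
- Theorem 1 does not exploit correlations between $X$ and $Z$ errors, which raise the estimated depolarizing threshold to 18.9% [15].

It would be natural to train local modules inside the slab architecture. Attaining the optimal exponent in constant depth under joint depolarizing or circuit-level noise remains open.

## Appendix A. Noise Models

Under **independent flips** of rate $p$, each edge belongs to $E$ independently with probability $p$.

Noise is **local stochastic** of rate $p$ if $\Pr(S\subseteq E)\le p^{|S|}$ for every edge set $S$. This includes independent biased and spatially inhomogeneous noise with all edge rates at most $p$. It also permits correlations.

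## Appendix B. Boards with a Slicing

**Boundary observables.** Suppose that $C_1$ is a set of dangling edges, and that every undetectable error with $b=1$ has weight at least $d$. Let $V_1$ be the checks met by $C_1$, and let $V_i$ be the checks at graph distance $i-1$ from $V_1$.

For $i\le d-2$, no dangling edge outside $C_1$ meets $V_i$. Such an edge would complete an undetectable path with $b=1$ and $i+1<d$ edges. Let $C_{i+1}$ be the edges between $V_i$ and $V_{i+1}$ for $i\le d-2$, and put $C_d=\delta V_{d-1}\setminus C_{d-1}$. These sets are disjoint and satisfy (1).

This covers simply connected patches with any shape and any number of boundary segments, including rotated codes and merged lattice surgery patches. It also covers holes on which error strings can end, and the space-time graphs of planar memory experiments.

**Loop observables.** Let $d\ge3$. Suppose that a map $h$ from checks to $\mathbb Z/d$ changes by at most one along each edge, with free ends assigned 0. Then $V_i=h^{-1}(i)$ gives a slicing, with $C_i$ the edges between levels $i-1$ and $i$. On a torus, $h$ is a coordinate.

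For a pair of defects that error loops can encircle, suppose that $d$ edge-disjoint dual paths join them inside a disc with no dangling edge. Let $h(v)$ count signed crossings of these paths on a route to $v$ from outside the disc. A closed curve has the same signed crossing number with each path, so $h$ is well defined modulo $d$. On undetectable errors, parity across $C_1$ equals parity across any one of the paths. Hence $C_1$ represents the required observable.

## Appendix C. Neural Network Building Blocks

We use the following published facts.

1. Iterated addition, iterated multiplication and division of integers have constant-depth threshold circuits of polynomial size [16]. Through range reduction and truncated series, so do logarithms and exponentials with polynomially many output bits [17].
2. A determinant or Pfaffian is an entry of a product of polynomially many matrices of polynomial dimension, whose entries are constants or signed input entries [18].
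3. For a planar graph, the sum of $\prod_{f\in z}x_f$ over edge sets $z$ with all degrees even is a Pfaffian of linear dimension, with entries $0,\pm1,\pm x_f$. The signs depend only on the graph [19].
4. Finding a minimum-weight edge set with prescribed vertex parities reduces, through shortest paths, to minimum weight perfect matching [20]. For polynomially bounded weights, such a matching is found with probability at least $1/2$ from determinants evaluated in parallel [21].

Components and shortest paths can be read from matrix powers. In fact 4, run polynomially many trials and keep the lightest valid answer. A union bound over all inputs shows that one fixed choice of random bits always succeeds. All these calculations are therefore local tasks on inputs of polylogarithmic length.

*Proof of Lemma 1.* For integers $x$ and $k$,
$$\mathbf 1[x\ge k]=\operatorname{ReLU}(x-k+1)-\operatorname{ReLU}(x-k).$$
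Networks thus simulate threshold circuits with constant overhead.

For matrix products we use Nepomnjaščii's depth reduction [22]. Let the number of matrices, their dimension and their entry lengths be at most $m=(\log N)^{O(1)}$. Multiply along a tree of fan-in $t=\lceil(\log N)^{1/3}\rceil$, which has a bounded number of levels. Each entry at a node is a sum of at most $m^t$ products of $t$ integers of length $m^{O(1)}$. By fact 1, this takes constant depth and size $m^{O(t)}\le2^{O(\sqrt{\log N})}$.

For pooling, one neuron adds $n$ bits. Threshold units then indicate which of the values $0,\dots,n$ occurred. A further layer outputs the binary digits of the sum, using $O(n\log N)$ connections. This gives parity and disjunction. To add integers, pool each bit position and combine the totals by a local task. ∎

Bounded values of $N$ can be handled by a lookup table of constant depth. We assume below that $N$ is large.

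## Appendix D. Likelihood Decoder Construction and Analysis

This appendix proves Theorem 1. The claim is trivial if $\tau=0$, so assume $\tau>0$.

### D.1 Two overlap bounds

Let $W$ be a finite set of edges of $\mathbb Z^2$ carrying independent flips. Write $\partial E$ for the set of all odd-degree vertices of $E$, observed or not, and let $P$ be its distribution. For vertices $u,v$, define
$$F_W(u,v)=\sum_t\sqrt{P(t)\,P(t+u+v)} .$$
This is a classical case of the fidelity correlator [23].

**Lemma 2.** *Suppose that $W$ lies between two parallel lattice lines at distance $m$ and has no edge along either line. If $u$ and $v$ lie on opposite lines, then $F_W(u,v)\le e^{-\tau m}$.*

*Proof.* By lattice symmetry, take the lines to be vertical. We may assume $F_W(u,v)>0$. Then $u$ and $v$ are connected in $W$, so $P(t)$ and $\bar P(t)=P(t+u+v)$ have the same support.

In a square patch of large distance $D$, place $n=\lfloor D/m\rfloor$ copies of $W$ in a row, starting at the left boundary. Reflect alternate copies so that their marked vertices meet. Continue from the last marked vertex to the right boundary by a straight path $\gamma$ of fewer than $m$ edges. These pieces are edge-disjoint.

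Let $\xi=(t_1,\dots,t_n,E\cap\gamma)$, where $t_i$ is the boundary of the error in copy $i$. Form $\bar\xi$ by toggling both marked vertices in each $t_i$ and flipping every edge of $\gamma$. Given the errors outside the pieces, $\xi$ and $\bar\xi$ produce the same syndrome and opposite values of $b$.

Now reveal the outside errors and the unordered pair $\{\xi,\bar\xi\}$. This information determines the syndrome, so it can only help the decoder. Therefore
$$P_{\rm ML}(D)\ge\frac12\sum_\xi\min\{\Pr(\xi),\Pr(\bar\xi)\}
\ge\frac{p^m}{2}\sum_{\mathbf t}\min\{P^{\otimes n}(\mathbf t),\bar P^{\otimes n}(\mathbf t)\}.$$

By Chernoff's theorem [24], the last sum equals
$$e^{o(n)}\Big(\min_{0\le\lambda\le1}\sum_tP(t)^\lambda\bar P(t)^{1-\lambda}\Big)^n .$$
The function being minimized is convex and symmetric about $\lambda=1/2$, so its minimum is $F_W(u,v)$. Letting $D\to\infty$ with $W$ fixed gives $\tau\le-m^{-1}\ln F_W(u,v)$. ∎

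Taking $W$ to be a single edge shows that $\tau$ is finite.

Next, suppose that some vertices of $W$ are observed, and that $u$ and $v$ are not. For an observed syndrome $s$, let $\phi_{uv}(s)$ be the part of the sum defining $F_W(u,v)$ in which $t$ restricts to $s$. Then
$$\sum_s\phi_{uv}(s)=F_W(u,v). \tag{4}$$
The following is a version of the switching argument of Griffiths, Hurst and Sherman [25].

**Lemma 3.** *Consider the pairs $(E,E')$ in which both errors have syndrome $s$ and $E+E'$ contains a path from $u$ to $v$. Their total weight $\sum\Pr(E)\Pr(E')$ is at most $\phi_{uv}(s)^2$.*

*Proof.* Choose the path by a fixed rule depending only on $E+E'$, and add it to both errors. This exchanges their values along the path, so it is a weight-preserving involution. It sends boundaries $(t,t')$ to $(t+u+v,t'+u+v)$. The relevant pairs with boundaries $(t,t')$ therefore have weight at most
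$$\min\{P(t)P(t'),\ P(t+u+v)P(t'+u+v)\}.$$
Bound the minimum by the geometric mean and sum over $t$ and $t'$. ∎

### D.2 Exact slab scores

Set $\ell=\lceil\ln^2d\rceil$, and fix a slab of width $w$. Let $Z_\beta(s)$ be the probability of slab syndrome $s$ and class $\beta$, and put $L=\ln(Z_0/Z_1)$. Flipping one row exchanges the classes, so
$$|L|\le w\ln(1/p)\le B,\qquad B:=\lceil2\ell\ln(1/p)\rceil. \tag{5}$$

If two errors have the same syndrome and opposite classes, some component of their sum contains an odd number of left free ends. Every component has an even number of odd-degree vertices, so this component also reaches the right side. Lemma 3 gives
$$Z_0Z_1\le\sum_{u,v}\phi_{uv}^2\le\Big(\sum_{u,v}\phi_{uv}\Big)^2,$$
where $u$ and $v$ range over the $d$ free ends on each side. By (4) and Lemma 2,
$$\mathbb E\exp\!\big[-(-1)^\beta L/2\big]=2\sum_s\sqrt{Z_0(s)Z_1(s)}\le2d^2e^{-\tau w}. \tag{6}$$

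### D.3 Computing the scores in constant depth

A slab has height $d$, so evaluating $L$ directly is not a local task. We reduce it to a product of local factors.

**Lemma 4.** *A network of constant depth and size $d\,2^{O(\sqrt{\log N})}$ computes an integer $\hat L\in[-B,B]$ from the slab syndrome, with*
$$\Pr(|\hat L-L|>1)\le e^{-\ell^2/2}.$$

*Proof.* Put
$$R=\ell^4,\quad \Gamma=(2/p^3)^{2\ell},\quad Q=\lceil e^{\ell^2}\rceil,\quad J=(2Q)^{4\ell},\quad \eta=\frac1{10J^2\Gamma^2}.$$

**Transfer matrices.** Divide the rows into $k\ge3$ blocks, each of between $R$ and $2R$ rows. Consecutive blocks are joined by a *seam* of $w-1$ vertical edges. Let $s_i$ be the observed syndrome in block $i$.

Define $T_i(x,y)$ as the probability of $s_i$ and upper seam errors $y$, conditional on lower seam errors $x$. Define $M_i(x,y)$ by the same sum over errors, with a factor $-1$ for each error on a left dangling edge of the block. The first and last blocks give row and column vectors. Then $|M_i|\le T_i$ entrywise, and
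$$Z_0+Z_1=T_1\cdots T_k,\qquad Z_0-Z_1=M_1\cdots M_k. \tag{7}$$

Fix an interior block and put $q_i=\Pr(s_i)=\sum_{x,y}\Pr(x)T_i(x,y)$. Any change of $x$ and $y$ can be compensated by flipping a fixed set of horizontal edges in the bottom and top rows. Hence any two entries of $T_i$ have ratio at most $p^{-3w}$. It follows that
$$q_i/\Gamma\le T_i(x,y)\le\Gamma q_i. \tag{8}$$

**Small minors.** Let $W$ consist of the block and both its seams. Let $u$ and $v$ range over the outer ends of the lower and upper seams. By (4) and Lemma 2,
$$\mathbb E\Big[\sum_{u,v}\phi_{uv}(s_i)/q_i\Big]\le w^2e^{-\tau R}.$$
By Markov's inequality, except with probability $w^2e^{-\tau R/2}$,
$$\sum_{u,v}\phi_{uv}(s_i)\le e^{-\tau R/2}q_i. \tag{9}$$

For $A=T_i$ or $A=M_i$, expand $A(x,y)A(x',y')$ and $A(x,y')A(x',y)$ as sums over pairs of errors. If $E+E'$ does not connect the two seams, exchange $E$ and $E'$ on all components of $E+E'$ that meet the upper seam.

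This exchanges $y$ and $y'$. It preserves the lower seam values, both syndromes and the weight. It also preserves the sign, which depends only on $E+E'$. Such pairs therefore cancel between the two products.

Lemma 3 bounds the remaining pairs in each product, up to the factor $1/(\Pr(x)\Pr(x'))\le p^{-2w}$. Since $2p^{-2w}\le\Gamma$, inequality (9) gives
$$|A(x,y)A(x',y')-A(x,y')A(x',y)|\le\Gamma e^{-\tau R}q_i^2. \tag{10}$$

**Probe vectors.** Choose independent uniform integers $\theta_r,\theta'_r\in\{1,\dots,Q\}$, and set
$$\alpha(x)=\prod_{r=1}^{w-1}\theta_r^{x_r},\qquad \omega(y)=\prod_{r=1}^{w-1}(\theta'_r)^{y_r}.$$
All entries are at least 1, and $\sum_{x,y}\alpha(x)\omega(y)\le J$. By (8),
$$q_i/\Gamma\le\alpha^{\mathsf T}T_i\omega\le J\Gamma q_i. \tag{11}$$

For real $a_0,a_1$, at most one $\theta\in\{1,\dots,Q\}$ satisfies
$$|a_0+a_1\theta|<\frac{\max(|a_0|,|a_1|)}{2Q}.$$
Indeed, solving for $a_0$ and $a_1$ from two such values would make both smaller in magnitude than their maximum.

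Now $\alpha^{\mathsf T}M_i\omega$ is multilinear in fewer than $4\ell$ variables, and its coefficients are the entries of $M_i$. Apply the preceding observation one variable at a time. Except with probability $4\ell/Q$,
$$\max_{x,y}|M_i(x,y)|\le J\,|\alpha^{\mathsf T}M_i\omega|. \tag{12}$$

The probability that (9) or (12) fails in some interior block is at most
$$d\,\big(4\ell^2e^{-\tau R/2}+4\ell/Q\big)\le e^{-\ell^2/2}$$
for large $d$. By averaging, we can fix the probes so that this bound holds over the noise alone. Assume from now on that (9) and (12) hold in every interior block.

**First case: a small denominator.** If $|\alpha^{\mathsf T}M_i\omega|<\eta\,\alpha^{\mathsf T}T_i\omega$ for some interior block, the network returns $\hat L=0$. In this case (8), (11) and (12) give
$$|M_i|\le q_i/(10\Gamma)\le T_i/10$$
entrywise. By (7), $|Z_0-Z_1|\le(Z_0+Z_1)/10$. Hence $|L|\le\ln(11/9)<1$, as required.

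**Second case: no small denominator.** For each interior $A=T_i$ or $M_i$, take the rank-one skeleton approximation [26]
$$\tilde A=\frac{(A\omega)(\alpha^{\mathsf T}A)}{\alpha^{\mathsf T}A\omega}.$$
Its denominator has magnitude at least $\eta q_i/\Gamma$. Multiply the minors in (10) by $\alpha(x')\omega(y')$, sum over $x',y'$, and use (8). This gives
$$|A-\tilde A|\le\varepsilon T_i\ \text{ entrywise},\qquad \varepsilon=10J^3\Gamma^5e^{-\tau R}.$$
Since $\ln J=O(\ell^3)$ and $\ln\Gamma=O(\ell)$, we have $\varepsilon\le e^{-\ell^3}$ for large $d$.

Replacing all interior matrices by their approximations changes each product in (7) by at most $((1+\varepsilon)^k-1)(Z_0+Z_1)$. The new products split into scalars:
$$A_1\tilde A_2\cdots\tilde A_{k-1}A_k=
\frac{(A_1A_2\omega)\,\Big[\prod_{i=2}^{k-2}\alpha^{\mathsf T}A_iA_{i+1}\omega\Big]\,(\alpha^{\mathsf T}A_{k-1}A_k)}{\prod_{i=2}^{k-1}\alpha^{\mathsf T}A_i\omega}. \tag{13}$$

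Let $\tilde\mu$ be (13) for $M$ divided by (13) for $T$. It differs by $O(d\varepsilon)$ from $\mu=(Z_0-Z_1)/(Z_0+Z_1)$. We have
$$L=\ln\frac{1+\mu}{1-\mu},\qquad 1-|\mu|\ge e^{-|L|}\ge p^{2\ell}.$$
Computing $\tilde\mu$ to accuracy $e^{-\ell^2}$ therefore determines $L$ to within $o(1)$. Rounding to the nearest integer and clipping to $[-B,B]$ gives $|\hat L-L|\le1$.

**Implementation.** Each factor in (13) involves at most two blocks, hence $O(\ell^5)$ edges. It is a sum, over edge sets with a prescribed syndrome, of products of nonzero rational edge weights of $O(\ell^2)$ bits.

Merge all free ends into one outer vertex, which preserves planarity. Add a particular solution, obtained by moving each violated check along its row to the left side. The sum becomes an even-subgraph sum. By facts 1–3, each factor is a local task, and so is the test for a small denominator.

If a numerator factor for $M$ vanishes, then $\tilde\mu=0$. Otherwise, compute the sign of every factor and the logarithm of its magnitude to accuracy $e^{-2\ell^2}$. Pool the $O(k)$ signs by parity and the logarithms by signed addition. One more local task produces $\hat L$. The output is clipped on every input, and Lemma 1 gives the depth and size. ∎

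### D.4 Proof of Theorem 1

By Lemma 4 and (6), a slab of width $w_j$ satisfies
$$\mathbb E\,e^{-X_j/2}\le2\sqrt e\,d^2e^{-\tau w_j}+e^{B/2-\ell^2/2}\le4d^2e^{-\tau w_j}$$
for large $d$. The $X_j$ are functions of errors on disjoint edge sets, so they are independent. There are at most $d/\ell$ slabs, and their widths sum to $d$. By (3) and Markov's inequality,
$$P_{\rm fail}\le\prod_j\mathbb E\,e^{-X_j/2}\le(4d^2)^{d/\ell}e^{-\tau d}=e^{-\tau d+O(d/\log d)}.$$

The definition of $\tau$ gives $P_{\rm ML}(d)\ge e^{-\tau d-o(d)}$, while optimality gives $P_{\rm ML}(d)\le P_{\rm fail}$. The two further assertions of the theorem follow.

To compute the $\pi_j$, first pool the parity of each $V_i$ and then pool each prefix of these parities. This takes $(N+d^2)(\log N)^{O(1)}$ connections. The final vote is one more sum, so the depth and size are as claimed. ∎

## Appendix E. Weight Decoder Construction and Analysis

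This appendix proves Theorem 2. The cluster counting follows Kovalev and Pryadko [27] and Gottesman [28].

### E.1 The score

Take $\ell=\lceil\log_2N\rceil$. Fix a slab of width $w$ and put $r=12w$. Until the end of Section E.2, errors, adjacency and syndromes refer only to this slab. A *solution* is an edge set with the observed syndrome. An undetectable set of class 1 meets each of the slab's $w$ cuts by (1), so it has at least $w$ edges.

The window $W_f$ consists of the edges within distance $r$ of the edge $f$. Its decoding problem imposes only those checks whose edges all lie in $W_f$. The network performs four steps.

1. Mark $f$ if some minimum-weight solution in $W_f$ contains $f$.
2. Each marked edge finds its component of marked edges within its window. It computes a minimum-weight subset of that component with the observed syndrome on the checks the component meets. Each edge adopts the answer of the lowest-numbered edge in its component. Call the union $c$.
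3. For each $f$, compute $g_f=\min_z(|c+z|-|c|)$ over sets $z\subseteq W_f$ that are undetectable in the slab and have class 1.
4. Let $g$ be $\min_fg_f$ clipped to $[0,w]$. Return $\hat L=(-1)^{\beta(c)}g$.

An infeasible problem returns the empty set in step 2 and $+\infty$ in step 3.

Step 1 compares the optimum with and without $f$ forced. Step 3 is a minimum-weight parity problem once the free ends of $C_{a+1}$ are merged into an extra check. Windows have $O(\log^3N)$ edges, so steps 1–3 are local tasks. Step 4 uses one parity, and one disjunction for each possible value of $g$.

To compute all the $\pi_j$, pool syndrome parities over dyadic intervals of the layers $V_i$. Each $\pi_j$ is then a parity of $O(\log N)$ of these. Lemma 1 gives the claimed depth and size.

### E.2 A deterministic bound

**Lemma 5.** *For every error $E$, there is a connected or empty edge set $K$ in the slab with $|K|\le r$ and*
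$$X=(-1)^{\beta(E)}\hat L\ \ge\ w-2|K\cap E|.$$

*Proof.* If some connected set of at most $r$ edges contains $w$ or more errors, take it as $K$ and use $X\ge-w$. Assume that there is no such set.

A connected set $K$ with $|K|\ge r$ is covered by at most $3|K|/r$ connected sets of size at most $r$. To see this, cut a traversal of a spanning tree into pieces. Such a set has fewer than $3w|K|/r=|K|/4$ errors. Thus
$$K\text{ connected and }|K\cap E|\ge|K|/4\quad\Longrightarrow\quad|K|<r. \tag{14}$$

We also use the usual exchange property. Let $c'$ be a minimum solution on the slab or on a window $W$. Let $z$ be a subset of $E+c'$, or of $(E\cap W)+c'$ for a window, with even degree at every imposed check. Then $|c'+z|\ge|c'|$, which says that
$$|z\setminus E|\le|z\cap E|. \tag{15}$$

*Every edge of a minimum slab solution is marked.* Let $c^*$ be such a solution and let $f\in c^*$. Let $c'$ be a minimum solution in $W_f$, and suppose that $f\notin c'$. Let $K$ be the component of $f$ in
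$$(E+c^*)\cup\big((E\cap W_f)+c'\big).$$
Applying (15) to the intersection of $K$ with each of these two sets gives $|K\setminus E|\le2|K\cap E|$. By (14), $|K|<r$. Hence $K\subseteq W_f$, and every check met by $K$ is imposed in $W_f$.

It follows that $z=K\cap(c^*+c')$ is undetectable in the slab, and it contains $f$. We have
$$|c^*+z|+|c'+z|=|c^*|+|c'|,\qquad |c^*+z|\ge|c^*|.$$
So $c'+z$ is a minimum window solution containing $f$.

*Marked components fit inside windows.* Every marked edge $f$ lies in a connected set of which at least half the edges are errors. If $f\in E$, take $\{f\}$. Otherwise take the component of $f$ in $(E\cap W_f)+c'$, where $c'$ is a minimum window solution containing $f$, and apply (15).

Two edges in the same marked component are linked by a chain of such sets, with consecutive sets intersecting or adjacent. In a shortest chain, nonconsecutive sets are disjoint, so no edge is counted more than twice. The union is therefore connected, and at least a quarter of its edges are errors. By (14), the two edges are at distance less than $r$.

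Step 2 consequently sees each marked component in full. Different components share no check, and their union contains a minimum slab solution. Thus $c$ is itself a minimum slab solution. Two cases remain.

*Case $\beta(c)\ne\beta(E)$.* Choose a component $K$ of $E+c$ with class 1. It is undetectable, so $|K|\ge w$. By (15) and (14), $|K|<r$. Step 3 therefore considers $K$, and
$$X=-g\ge|c|-|c+K|=|K|-2|K\cap E|\ge w-2|K\cap E|.$$

*Case $\beta(c)=\beta(E)$.* Here $X=g$. If $g=w$, take $K$ empty. Otherwise $g=|c'|-|c|$ for a solution $c'$ of the opposite class. Choose a component $K$ of $E+c'$ with class 1. Since $|c'+K|\ge|c|$,
$$X=g\ge|c'|-|c'+K|=|K|-2|K\cap E|\ge w-2|K\cap E|.$$
If $|K|\ge r$, then (14) would give $g>|K|/2>w$, a contradiction. ∎

### E.3 Proof of Theorem 2

Suppose that the decoder fails, and let $K_j$ be the set given by Lemma 5 in slab $j$. By (3),
$$0\ge\sum_jX_j\ge d-2\sum_j|K_j\cap E|.$$
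The slabs are edge-disjoint, so the $K_j$ together contain at least $\lceil d/2\rceil$ errors. This proves correctness on errors of weight less than $d/2$.

Encoding a connected set by a tree traversal shows that there are at most $N\Delta^{2k}$ connected sets of $k$ edges. In a slab of width $w$, the number of choices of $K_j$ together with a subset of it is therefore at most
$$2N(2\Delta^2)^{12w}\le\kappa^w,\qquad \kappa=4(2\Delta^2)^{12},$$
because $N\le2^w$. There are at most $\kappa^d$ choices over all slabs.

For any choice whose subsets contain at least $\lceil d/2\rceil$ edges in total, the probability that all of them are errors is at most $p^{\lceil d/2\rceil}$. Hence
$$P_{\rm fail}\le\kappa^dp^{\lceil d/2\rceil}\le(p/p_0)^{\lceil d/2\rceil},\qquad p_0=\kappa^{-2}. \qquad ∎$$
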